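\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{An inverse-square-root law for the bounded dynamics of finite PT-symmetric arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much gain and loss a uniform array of $N$ split-ring resonators can carry when its rings share one gain/loss magnitude $\gamma$. The distributions solved so far become unstable at $\gamma=O(1/N)$. For the related tight-binding chain, this decay has been conjectured to be optimal up to logarithms. We prove that gain/loss dimers oriented according to the Rudin--Shapiro sequence remain stable up to $\gamma\propto N^{-1/2}$, for every $N$ and in both models, which disproves the conjecture. In a window of this order, the energy amplification of the array is bounded independently of $N$. Conversely, every balanced distribution amplifies the energy by a factor at least exponential in $N\gamma^2$. At any sufficiently large fixed amplification, $N^{-1/2}$ is therefore the exact order of the widest window.
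\end{abstract}

\maketitle

A system with balanced gain and loss can have a purely real spectrum if it is invariant under the product of parity and time reversal (PT)~\cite{bender}. Arrays of inductively coupled split-ring resonators (SRRs), some lossy and some active, have been proposed as magnetic metamaterials of this kind~\cite{LT}. Their difficulty is size. Gain and loss confined to the two ends of a chain leave a finite threshold for PT breaking~\cite{ends}. When they are spread over a uniformly coupled chain, the threshold typically tends to zero with the length~\cite{LT,PKF}.

Molina~\cite{molina} solved SRR arrays with $N=2,3,5$ rings and found numerically, for three gain/loss distributions, that the stability window shrinks quickly with $N$. Rates are known for the tight-binding chain. Barashenkov, Baker and Alexeeva~\cite{BBA} obtained thresholds of order $N^{-1}$ for alternating signs and $N^{-2}$ for clustered ones. Luck~\cite{luck} considered arbitrary signs, and found $N^{-1}$ for balanced periodic sequences and $N^{-3/2}$ for random ones. From an enumeration of all chains with up to 48 sites, he conjectured that the best threshold decays as $N^{-1}$, up to logarithmic corrections. He also asked whether the coefficient of $1/N$ for periodic sequences can be arbitrarily large. A $1/N$ law has recently been derived for periodic scattering systems as well~\cite{zheng}.

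In this work we construct distributions whose window is at least of order $N^{-1/2}$, and we show that any wider order must be paid for by diverging transients. The construction also answers the question on periodic sequences.

The charges $q=(q_1,\dots,q_N)$ on $N\ge2$ rings obey~\cite{molina}
\be
L\ddot q+\Gamma\dot q+q=0,\qquad L=1+\lambda J,\qquad \Gamma=\diag(\gamma_n),
\label{model}
\ee
where $(Jq)_n=q_{n+1}+q_{n-1}$, $q_0=q_{N+1}=0$, and dots are derivatives in the time $\tau$. We take $0<\lambda<1/2$, so that $L$ is positive uniformly in $N$. The energy and its largest amplification are
\be
\mathcal E=\tfrac12(\dot q^\dagger L\dot q+q^\dagger q),\qquad
K=\sup\ \mathcal E(\tau)/\mathcal E(0),
\ee
with the supremum over $\tau\ge0$ and all nonzero solutions. The dynamics is bounded when $K<\infty$.

A distribution is \emph{binary} if $\gamma_n=\gamma\epsilon_n$ with $\epsilon_{N+1-n}=-\epsilon_n$ and $\epsilon_n=\pm1$, except for the neutral middle ring when $N$ is odd. Its threshold $\gamma_c$ is the largest number such that all mode frequencies are real for $0\le\gamma<\gamma_c$.

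Our distributions use the words of Golay, Shapiro and Rudin~\cite{RS}, defined by concatenation:
\be
P_0=Q_0=(+),\qquad P_{j+1}=(P_j,Q_j),\qquad Q_{j+1}=(P_j,-Q_j).
\label{words}
\ee
Let $s_1s_2\ldots$ be the infinite word that begins with every $P_j$. For $N=4m+\nu$ with $0\le\nu\le3$, put
\be
\epsilon=(s_1,-s_1),\dots,(s_m,-s_m),\ \text{center},\ (s_m,-s_m),\dots,(s_1,-s_1).
\label{array}
\ee
The center is empty, $(0)$, $(+,-)$ or $(+,0,-)$ for $\nu=0,1,2,3$ respectively. This distribution is binary. With $\Lambda=\lambda/\sqrt{1+2\lambda}$, we shall prove the following.

\begin{itemize}
\item[(A)] For every $N$, the array (\ref{array}) has $\gamma_c\ge\Lambda/(8\sqrt{N+1})$.
\item[(B)] If $N=2^{j+2}$ and $Q_j$ is used for $s_1\ldots s_m$, then $\gamma_c\ge\Lambda/\sqrt N$.
\item[(C)] For $\gamma\le\Lambda/(20\sqrt{N+1})$, the array (\ref{array}) has $K\le K_0(\lambda)$, a constant independent of $N$ and $\gamma$.
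\item[(D)] For any real $\gamma_n$ with $\sum_n\gamma_n=0$, binary or not,
\be
\ln K\ \ge\ \frac1{4\lambda^2}\sum_n\left(\gamma_n^2-\tfrac12\gamma_n^4\right).
\label{converse}
\ee
\end{itemize}

For a mode $q\,e^{i\Omega\tau}$, set $u=1/\Omega$. Equation (\ref{model}) becomes $(u^2+iu\Gamma-L)q=0$. In the binary case this reads
\be
q_{n+1}+q_{n-1}=(E+ig\epsilon_n)q_n,\qquad E=\frac{u^2-1}{\lambda},\qquad g=\frac{\gamma u}{\lambda}.
\label{tb}
\ee
With $g$ held constant, Eq.~(\ref{tb}) is the tight-binding chain of Ref.~\cite{luck}. Statements (A) and (B) hold for that chain with $\Lambda$ replaced by $1$.

Let $D(E,g)=\det[E+ig\,\diag(\epsilon_n)-J]$. It equals $q_{N+1}/q_1$ for the solution of the recursion (\ref{tb}) started from $q_0=0$. Reflecting the array shows that $D$ is even in $g$, hence real for real arguments. The substitution $q_n\to(-1)^nq_n$ then gives $D(-E,g)=(-1)^ND(E,g)$. Write $M=\lfloor N/2\rfloor$. Both models are handled by the following property, for a suitable $G>0$:
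\be
\text{for every continuous } g:[0,2]\to(0,G],\quad D(E,g(E))\ \text{has $M$ distinct zeros in }(0,2).
\label{count}
\ee
Taking $g$ constant, (\ref{count}) shows that the tight-binding spectrum is real for $g\le G$.

For the SRR array, $g^2=\gamma^2(1+\lambda E)/\lambda^2$ turns $D$ into a polynomial of degree $N$ in $E$. If $0<\gamma\le\Lambda G$, apply (\ref{count}) to the two functions $g(E)=(\gamma/\lambda)\sqrt{1\pm\lambda E}$. This gives $M$ positive and $M$ negative roots, and for odd $N$ there is also the root $E=0$. All $N$ roots are thus distinct and lie in $(-2,2)$. The $2N$ frequencies $\Omega=\pm(1+\lambda E)^{-1/2}$ are real and simple, and $\gamma_c\ge\Lambda G$.

\vspace{0.4cm}
\noindent
{\em Alternating case}: As a benchmark we solve case ``a'' of Ref.~\cite{molina}, where $N=2M+1$ and the signs alternate on each side of the middle ring. The calculation is a small variation on those of Refs.~\cite{BBA,luck}. Let $\rho^2=E^2+g^2$, and let $\mathcal U_n$ be the Chebyshev polynomial of the second kind evaluated at $\rho/2$. The determinant $D_n$ of the first $n\le M$ sites is $\mathcal U_n$ for even $n$ and $(E+ig\epsilon_1)\,\mathcal U_n/\rho$ for odd $n$. Expansion along the middle row gives
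\[
D=E|D_M|^2-2\re(D_M\bar D_{M-1})=E\,\mathcal U_N/\rho .
\]
The modes with $E\neq0$ therefore satisfy $(u^2-1)^2+\gamma^2u^2=4\lambda^2\cos^2[\pi l/(N+1)]$, $l=1,\dots,M$. Requiring positive roots $u^2$ yields
\be
\gamma_c=\left[2-2\sqrt{1-4\lambda^2\sin^2\frac{\pi}{N+1}}\,\right]^{1/2}\simeq\frac{2\pi\lambda}{N}.
\label{alt}
\ee
This window is open for every finite $N$, but it is only of order $1/N$.

\vspace{0.4cm}
\noindent
{\em Dimer cell}: We first show that dimers of either orientation act as unitary matrices in one common basis. Equation (\ref{tb}) maps $(q_n,q_{n-1})$ to $(q_{n+1},q_n)$ by $t(E+ig\epsilon_n)$, where
\[
t(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix}.
\]
Let $0<g\le1/2$, $r=\sqrt{1-g^2}$ and $1-r<E<1+r$. Define $\theta\in(0,\pi)$ and $\kappa\in(0,\pi/2)$ by
\be
Ee^{i\kappa}=1+re^{i\theta}.
\label{angles}
\ee
Then
\be
\cos\theta=\frac{E^2+g^2-2}{2r},\qquad 2\cos\kappa=E+\frac{g^2}{E},\qquad E\sin\kappa=r\sin\theta .
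\label{angles2}
\ee
With $\sigma_x$ the Pauli matrix, the transfer matrix of the dimer $(s,-s)$ is
\be
T_s=t(E-igs)\,t(E+igs)=E\,t(2\cos\kappa)-1+igs\,\sigma_x .
\ee
Introduce
\[
S=\begin{pmatrix}e^{i\kappa/2}&e^{-i\kappa/2}\\ e^{-i\kappa/2}&e^{i\kappa/2}\end{pmatrix},\qquad
R(\phi)=\diag(e^{i\phi},e^{-i\phi}).
\]
The matrix $S$ commutes with $\sigma_x$, and $S^{-1}t(2\cos\kappa)S=R(\kappa)$. Hence, exactly,
\be
U_s=S^{-1}T_sS=\begin{pmatrix}re^{i\theta}&igs\\ igs&re^{-i\theta}\end{pmatrix}\in SU(2).
\label{su2}
\ee
Products of such matrices are known as $SU(2)$ nonlinear Fourier series~\cite{AMT}, although we need no theorem from that theory.

Normalize the solution by $q_0=0$, $q_1=\sin\kappa$. In the new basis the initial vector is $v=(e^{i\kappa/2},-e^{-i\kappa/2})^T/2i$, of length $1/\sqrt2$. The rows of $S$ have length $\sqrt2$, and $SR(\phi)v=(\sin(\phi+\kappa),\sin\phi)^T$. Let $X_n$ be the transfer matrix of the first $n$ sites in the new basis. For any real $\phi$, in the operator norm,
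\be
|q_{n+1}-\sin(\phi+\kappa)|\le\|X_n-R(\phi)\|,\qquad |q_n-\sin\phi|\le\|X_n-R(\phi)\|.
\label{readout}
\ee

We shall write $k=\theta/2$ and $\delta=g^2/(r\sin\theta)$. Equation (\ref{angles}) gives $\tan(k-\kappa)=g^2\tan k/(1+r)^2$. Since $\tan k\le2/\sin\theta$ and $(1+r)^2\ge4r$,
\be
0\le k-\kappa\le\delta/2 .
\label{kk}
\ee

\vspace{0.4cm}
\noindent
{\em Central cell}: Let $C$ be the transfer matrix of the center in the new basis. For either orientation of the center,
\be
\|C-R(\nu k)\|\le3g+\tfrac32\delta .
\label{center}
\ee
For $\nu=0$ there is nothing to prove. For $\nu=2$ the left side is $\sqrt{2-2r}\le\sqrt2\,g$.

For $\nu=1$, use $t(E)=t(2\cos\kappa)-(g^2/E)\,\diag(1,0)$. The rank-one matrix $S^{-1}\diag(1,0)S$ has norm $1/\sin\kappa$, so $\|S^{-1}t(E)S-R(\kappa)\|=\delta$. Together with (\ref{kk}) this gives (\ref{center}).

For $\nu=3$, multiplication gives $t(E-igs)\,t(E)\,t(E+igs)=ET_s-t(E)$. Thus $C$ is within $\delta$ of $EU_s-R(\kappa)$. The off-diagonal part of the latter matrix has norm $Eg\le2g$. By (\ref{angles}), its diagonal entries are $e^{i\kappa}(re^{i\theta}-g^2)$ and the complex conjugate. They are within $1-r+g^2\le g$ of $e^{\pm i(\theta+\kappa)}$. Using (\ref{kk}) once more gives (\ref{center}).

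\vspace{0.4cm}
\noindent
{\em Rudin--Shapiro chains}: For a word $w=(w_1,\dots,w_n)$, write
\[
U(w)=U_{w_n}\cdots U_{w_1}=\begin{pmatrix}A_w&B_w\\-\bar B_w&\bar A_w\end{pmatrix}.
\]
Changing $w$ to $-w$ conjugates $U(w)$ by $\diag(1,-1)$, which only reverses the sign of $B_w$. With $P=P_j$ and $Q=Q_j$, the entries for $P_{j+1}$ (upper sign) and $Q_{j+1}$ (lower sign) are therefore
\be
A=A_QA_P\mp B_Q\bar B_P,\qquad B=A_QB_P\pm B_Q\bar A_P .
\label{rec}
\ee
The parallelogram argument for Rudin--Shapiro polynomials~\cite{RS} survives in this noncommutative product. The two new values of $|B|^2$ add up to
\[
2|A_QB_P|^2+2|B_QA_P|^2\le2\left(|B_P|^2+|B_Q|^2\right).
\]
Setting $x_j=2^jg^2$, we obtain for all $\theta$
\be
|B_{P_j}|^2+|B_{Q_j}|^2\le2x_j .
\label{Bbound}
\ee

For the diagonal entries, define
\[
a_j=\tfrac12e^{-i2^j\theta}(A_{P_j}+A_{Q_j}),\qquad d_j=\tfrac12e^{-i2^j\theta}(A_{P_j}-A_{Q_j}),
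\]
so that $a_0=r$, $d_0=0$ and $|a_j|\le1$. Equations (\ref{rec}) and (\ref{Bbound}) give $a_{j+1}=a_j^2-d_j^2$ and $|d_{j+1}|=|B_PB_Q|\le x_{j+1}/2$. It follows that
\[
|1-a_{j+1}|\le2|1-a_j|+x_j^2/4 .
\]
Starting from $1-r\le g^2/2+g^4/4$, induction yields $|1-a_j|\le x_j/2+x_j^2/4$.

An $SU(2)$ matrix obeys $\|U-R(\phi)\|^2=2-2\re(Ae^{-i\phi})$. Consequently
\be
\|U(\pm P_j)-R(2^j\theta)\|^2+\|U(\pm Q_j)-R(2^j\theta)\|^2=4\re(1-a_j)\le2x_j+x_j^2 .
\label{block}
\ee
When $x_j\le1/10$, each of the two norms is at most $\eta_j=\sqrt{2.1}\;2^{j/2}g$.

For each $j$, the word $s_1s_2\ldots$ is a concatenation of blocks $\pm P_{j+1}$ and $\pm Q_{j+1}$, and each of these begins with $\pm P_j$. So $s_1\ldots s_n$ consists of one block $\pm P_j$ for each nonzero binary digit of $n$, in order of decreasing $j$. Over these digits, $\sum2^{j/2}\le(1+\sqrt2)\sqrt n$. This follows by induction, because $\sqrt{2^j+n'}-\sqrt{n'}\ge2^{j/2}/(1+\sqrt2)$ for $0\le n'<2^j$. Errors at most add in a product of unitary matrices, so $V_n=U(s_1\ldots s_n)$ satisfies
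\be
\|V_n-R(n\theta)\|\le3.5\,g\sqrt n\qquad(ng^2\le1/10).
\label{prefix}
\ee

\vspace{0.2cm}
\noindent
{\em Case 1: arbitrary length}. The matrices $U_s$ are symmetric, so the whole array (\ref{array}) has $X_N=V_m^TCV_m$. Let $h=\|V_m-R(m\theta)\|$. Equations (\ref{readout})--(\ref{center}) give
\be
|D\sin\kappa-\sin(N+1)k|\le2h+3g+2\delta .
\label{secular}
\ee
This inequality holds for any choice of the dimer orientations. Consider the disjoint intervals
\be
I_l=\{k:\ |(N+1)k-l\pi|\le\pi/4\},\qquad l=1,\dots,M.
\ee
On them, $\sin\theta\ge\sin[\pi/(2N+2)]\ge1/(N+1)$, so $\delta\le(N+1)g^2/r$.

Take $g\le G=1/(8\sqrt{N+1})$. Then $2h\le0.438$ by (\ref{prefix}), $3g\le0.217$ and $2\delta\le0.032$. The right side of (\ref{secular}) is below $1/\sqrt2$, and so $D$ has opposite signs at the two ends of each $I_l$.

Now let $g(E)$ be as in (\ref{count}). The expression for $\cos\theta$ in (\ref{angles2}) is continuous in $E$. It is at most $-1$ at $E=0$ and at least $1$ at $E=2$. For each $l$ there is therefore an interval of $E$ on which $k$ stays in $I_l$ and passes from one end to the other. That interval contains a zero of $D$. These $M$ zeros have different values of $k$, so they are distinct. This proves (\ref{count}), and with it (A).

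\vspace{0.2cm}
\noindent
{\em Case 2: length a power of two}. Let $N=4m$ with $m=2^j$, let the left half follow $Q_j$, and take any $G<N^{-1/2}$. Write $A,B$ for the entries of $U(Q_j)$. From $X_N=U(Q_j)^TU(Q_j)$ we get the exact formula
\be
D\sin\kappa=\im\!\left[e^{i\kappa}(A^2+\bar B^2)\right].
\label{exact}
\ee
Here $x_j<1/4$. Thus $|B|^2<1/2<|A|^2$ by (\ref{Bbound}), and $\re(Ae^{-im\theta})>0$ by (\ref{block}).

Given $g(E)$, choose an interval $[E_-,E_+]$ with $\theta=\pi$ at $E_-$, $\theta=0$ at $E_+$, and $0<\theta<\pi$ in between. On it the phase of $e^{i\kappa}A^2$,
\[
\Phi=\kappa+2m\theta+2\,\mathrm{Arg}(Ae^{-im\theta}),
\]
is continuous. At both ends $\kappa=0$ and $A$ is real. Hence $\Phi$ goes from $0$ to $M\pi$ as $E$ decreases.

At the first point where $\Phi=(l-\frac12)\pi$, Eq.~(\ref{exact}) shows that $D$ has the sign $(-1)^{l-1}$, for $l=1,\dots,M$. This gives $M-1$ zeros. Since $M$ is even, $D<0$ at the last of these points. The remaining zero follows if $D>0$ at $E=0$.

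At $E=0$, take $q_1=1$ and write $(q_{2n+1},q_{2n})=(-1)^n(\alpha_n,i\beta_n)$. Expansion across the middle bond gives $D=|\alpha_m|^2-|\beta_m|^2$. The vector $(\alpha_n,\beta_n)$ starts at $(1,0)$, and a dimer acts on it by the real matrix
\[
\begin{pmatrix}r^2&gs\\-gs&1\end{pmatrix}
=Z\begin{pmatrix}r&gs\\-gs&r\end{pmatrix}Z,\qquad Z=\diag(r^{1/2},r^{-1/2}).
\]
The middle factor rotates by $-s\arcsin g$. Each $Z$ turns a vector by at most $\arcsin[(1-r)/(1+r)]\le\arcsin(g^2/3)$. By (\ref{words}), the letters of $Q_j$ sum to $0$ or $\sqrt m$. Using $\arcsin x\le\pi x/3$ for $0\le x\le1/2$, the final polar angle is at most
\[
\frac\pi3\left(g\sqrt m+\frac{2mg^2}{3}\right)\le\frac{2\pi}9<\frac\pi4
\]
in modulus. So $D>0$ at $E=0$, which proves (\ref{count}) and (B).

\vspace{0.2cm}
\noindent
{\em Case 3: periodic distributions}. Let the dimer orientations in the left half repeat the word $P_j$, so that the period is $p=2^{j+1}$ sites. Applying (\ref{block}) to each complete period, and $\|U_s-R(\theta)\|\le\sqrt2\,g$ to each leftover dimer, gives $h\le2^{-j}m\eta_j+pg$.

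Fix $p$, take $G=\sqrt p/(2N)$, and let $N\to\infty$. Then $h\le0.26+o(1)$, while $g$ and $\delta$ tend to zero uniformly on the intervals $I_l$. The right side of (\ref{secular}) is eventually below $1/\sqrt2$, and the argument of Case 1 gives
\be
\liminf_{N\to\infty}N\gamma_c\ge\tfrac12\Lambda\sqrt p .
\label{periodic}
\ee
Again $\Lambda=1$ for the tight-binding chain. The coefficient of $1/N$ is thus unbounded over balanced periodic distributions. This answers the question in Sec.~5.3 of Ref.~\cite{luck}.

\vspace{0.4cm}
\noindent
{\em Energy amplification}: Real frequencies do not exclude large transients, so we now prove (C). The vector $y=(q,-iL^{1/2}\dot q)$ has $|y|^2=2\mathcal E$, and Eq.~(\ref{model}) is equivalent to
\be
H\dot y=iy,\qquad H=H^T=\begin{pmatrix}-i\Gamma&L^{1/2}\\L^{1/2}&0\end{pmatrix}.
\label{H}
\ee
The eigenvalues of $H$ are the numbers $u$, with eigenvectors $y_u=(q,L^{1/2}q/u)$. When they are simple,
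\be
y(\tau)=\sum_ue^{i\tau/u}\,\Pi_u\,y(0),\qquad \Pi_u=\frac{y_uy_u^T}{y_u^Ty_u},\qquad
y_u^Ty_u=2q^Tq+\frac iu\,q^T\Gamma q .
\label{modes}
\ee
For fixed $N$, the spectrum is real and simple on the whole closed interval of $\gamma$ in (C). By continuity, $\sum_u\|\Pi_u\|$ is bounded there. We may therefore assume that $N$ is large, depending on $\lambda$.

By Case 1, the modes with $E\ne0$ form four families, according to the signs of $u$ and $E$. The maps $q_n\to\bar q_n$ and $q_n\to(-1)^n\bar q_n$ reverse $g$ and $E$ respectively. They turn each family into $M$ solutions of (\ref{tb}) with $E>0$ and $0<g\le1/(20\sqrt{N+1})$, one for each interval $I_l$. We normalize these by $q_1=\sin\kappa$ and show that
\be
\re q^Tq\ge\frac N{100},\qquad \sum_{\text{modes}}|f^Tq|^2\le cN|f|^2\quad\text{for all } f\in\mathbb C^N,
\label{two}
\ee
with an absolute constant $c$. Both inequalities are preserved by the two maps.

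For the first inequality, note that at a boundary between cells the transfer matrix is $V_n$ in the left half and $(V_mV_n^{-1})^TCV_m$ in the right half. Equations (\ref{readout})--(\ref{center}) and (\ref{prefix}) give, for large $N$,
\[
|q_n-\sin nk|\le10.5\,g\sqrt m+3g+2\delta\le0.27 .
\]
This covers every site except the middle one when $\nu=3$. There the recursion gives $|q_n|\le4$, since $|E+ig|\le2$. The real vector $z_n=\sin nk$ thus satisfies $|q-z|\le0.28\sqrt N$ for large $N$. On the intervals $I_l$ we have $\sin k\ge3/(2N+2)$, so
\[
|z|^2=\frac N2+\frac14-\frac{\sin(2N+1)k}{4\sin k}\ge\frac N3 .
\]
Hence $\re q^Tq=|\re q|^2-|\im q|^2\ge|z|\,(|z|-0.56\sqrt N)\ge N/100$.

For the second inequality we use the large sieve~\cite{MV}. If real numbers $\theta_l$ are at least $\Delta$ apart modulo $2\pi$, then for any coefficients $c_\omega$
\be
\sum_l\Big|\sum_{\omega=-m}^{m}c_\omega e^{i\omega\theta_l}\Big|^2\le\Big(2m+1+\frac{2\pi}\Delta\Big)\sum_\omega|c_\omega|^2 .
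\label{sieve}
\ee
Within one family we may take $\Delta=\pi/(N+1)$, and the prefactor is at most $4N$.

Write $U(\pm P_j)=R(2^j\theta)+Y_j\pm Y_j'$, with $Y_j$ diagonal and $Y'_j$ off-diagonal. Both have norm at most $\eta_j$, which we evaluate at the largest allowed $g$. For $n=\sum_jn_j2^j\le m$, expand the product of blocks that forms $V_n$. A term is labeled by the disjoint sets $F$ and $F'$ of levels $j$ at which $Y_j$ and $Y_j'$ are chosen.

Fix $F$, $F'$ and a matrix entry. The term occurs only for those $n$ with $n_j=1$ on $F\cup F'$, and it then equals
\[
\pm\mu\,e^{i\omega(n)\theta},\qquad \omega(n)=\sum_{j\notin F\cup F'}\pm n_j2^j,\qquad |\mu|\le\prod_{j\in F\cup F'}\eta_j .
\]
The factor $\mu$ depends on the mode but not on $n$. The overall sign depends on $n$ but not on the mode. The signs inside $\omega(n)$ are fixed by $F'$ and the entry. Different admissible $n$ give different integers $\omega(n)\in[-m,m]$, as one sees from the lowest digit at which they differ.

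We can therefore apply (\ref{sieve}) to each term. Summing over $F,F'$ with the triangle inequality gives, for each entry $(a,b)$,
\be
\Big[\sum_{\text{modes}}\Big|\sum_{n=0}^mf_n(V_n)_{ab}\Big|^2\Big]^{1/2}
\le2\sqrt N\,|f|\prod_{2^j\le m}(1+2\eta_j)\le2e^{1/4}\sqrt N\,|f| ,
\ee
because the geometric sum of the $\eta_j$ is at most $1/8$.

The charges $q_{2n}$ and $q_{2n+1}$ are combinations of the entries of $V_n$, with coefficients of modulus $1/2$ that do not depend on $n$. This proves the second inequality in (\ref{two}) for $f$ supported in the left half. The right half follows from PT symmetry, which gives $q_{N+1-n}=\zeta\bar q_n$ with $|\zeta|=1$. The central sites, at most three, have $|q_n|\le4$ and contribute $O(N)|f|^2$.

Since $u^2\ge1-2\lambda$, the term $q^T\Gamma q/u$ in (\ref{modes}) is $O(\sqrt N)$. For large $N$, Eq.~(\ref{two}) then implies
\[
|y_u^Ty_u|\ge\frac N{100},\qquad \sum_{u\neq\pm1}|f^Ty_u|^2\le c(\lambda)N|f|^2\quad\text{for all } f\in\mathbb C^{2N},
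\]
where the first bound holds for $u\ne\pm1$. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{u\ne\pm1}e^{i\tau/u}\Pi_u\Big\|\le100\,c(\lambda)\qquad\text{for all }\tau .
\]
For odd $N$ the two modes $u=\pm1$ remain. Setting $\tau=0$ above shows that $\Pi_1+\Pi_{-1}$ is bounded uniformly in $N$. So are $\Pi_{\pm1}=\frac12(1\pm H)(\Pi_1+\Pi_{-1})$. This completes the proof of (C).

\vspace{0.4cm}
\noindent
{\em Arbitrary distributions}: To prove (D), let $\sum_n\gamma_n=0$ and suppose $K<\infty$. Boundedness forces $\im u\le0$ for every eigenvalue of $H$. As $\mathrm{tr}\,H=0$, all eigenvalues are real, and boundedness then excludes Jordan blocks. Each eigenvector is determined by $q_1$, so the eigenvalues are simple. Complex conjugation of the mode equation pairs them as $\pm u_1,\dots,\pm u_N$. Define
\[
E_l=\frac{u_l^2-1}\lambda,\qquad w_l=\prod_{l'\ne l}\frac1{E_l-E_{l'}},\qquad W=\sum_{l=1}^N|w_l| .
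\]

We first show that $W\le K$. The upper left block of $(u-H)^{-1}$ is $u(u^2+iu\Gamma-L)^{-1}$. The matrix being inverted is tridiagonal, so
\[
[(u-H)^{-1}]_{1N}=\frac{u\,\lambda^{N-1}}{\prod_l(u^2-u_l^2)}=\sum_l\frac{u\,w_l}{u^2-u_l^2}.
\]
Taking residues gives $(\Pi_{\pm u_l})_{1N}=w_l/2$. Averaging $|y(\tau)|^2$ over time in (\ref{modes}) gives $\sum_u|\Pi_uy|^2\le K|y|^2$ for every $y$. Each $\Pi_u$ is symmetric and idempotent. With $e_n$ the coordinate vectors, the Cauchy--Schwarz inequality yields
\be
W=\sum_u\left|(\Pi_ue_1)^T(\Pi_ue_N)\right|\le K .
\label{WK}
\ee

Next we compare with a Hermitian chain that has the same levels $E_l$. The weights used here are those of the persymmetric inverse problem~\cite{dBG}, and the estimate is in the spirit of sum rules for Jacobi matrices~\cite{KS}. Take the probability measure with mass $|w_l|/W$ at $E_l$. In the basis of its orthonormal polynomials, multiplication by $E$ is a real symmetric tridiagonal matrix with eigenvalues $E_l$. Its off-diagonal entries $b_n>0$ satisfy $b_1\cdots b_{N-1}=\|\chi\|$, where $\chi$ is the monic orthogonal polynomial of degree $N-1$ and the norm is that of the measure.

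Lagrange interpolation of $\chi$ gives $1=\sum_lw_l\chi(E_l)\le W\|\chi\|$. By the inequality of arithmetic and geometric means,
\be
\sum_lE_l^2\ge2\sum_nb_n^2\ge2(N-1)\,W^{-2/(N-1)}\ge2(N-1)-4\ln W .
\label{spread}
\ee

The same sum can be computed directly. From (\ref{H}),
\[
H^2-1=\begin{pmatrix}\lambda J-\Gamma^2&-i\Gamma L^{1/2}\\-iL^{1/2}\Gamma&\lambda J\end{pmatrix},
\]
and therefore
\be
\lambda^2\sum_lE_l^2=\tfrac12\,\mathrm{tr}\,(H^2-1)^2=2\lambda^2(N-1)-\sum_n\left(\gamma_n^2-\tfrac12\gamma_n^4\right).
\label{trace}
\ee
Equations (\ref{WK})--(\ref{trace}) give (\ref{converse}), which proves (D).

Finally, fix a tolerated amplification $K_*\ge K_0(\lambda)$. Let $\gamma_*(N)$ be the supremum of those $\gamma$ for which some binary distribution keeps $K\le K_*$ on all of $[0,\gamma]$. At $\gamma=1$ the right side of (\ref{trace}) is negative, so that value is always unstable and $\gamma_*\le1$. For $\gamma\le1$, Eq.~(\ref{converse}) gives $\ln K\ge(N-1)\gamma^2/(8\lambda^2)$. Combining this with (C), we obtain for every $N\ge2$
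\be
\frac{\lambda}{20\sqrt{(1+2\lambda)(N+1)}}\ \le\ \gamma_*(N)\ \le\ \lambda\sqrt{\frac{8\ln K_*}{N-1}} .
\label{law}
\ee

\vspace{0.4cm}
\noindent
{\em Conclusions}. The rate at which the stability window of a uniform PT-symmetric array closes can be slowed from $N^{-1}$ to $N^{-1/2}$ by rearranging the signs of gain and loss. Grouping the rings into dimers makes the transfer matrices unitary. The Rudin--Shapiro orientation then keeps their reflections from adding up coherently at any frequency. For even $N$ the resulting sequences belong to the class of Ref.~\cite{luck}, so the conjectured optimal exponent $1$ is incorrect. For a tight-binding chain of $1024$ sites, (B) already guarantees ten times the threshold $2\sin[\pi/(2N+2)]$ of the alternating chain.

For SRR arrays at fixed amplification, Eq.~(\ref{law}) shows that the exponent $1/2$ is exact. We have not optimized the constants. Nor have we proved a matching upper bound on $\gamma_c$ itself, with no limit placed on $K$. By (D), however, a binary array operating at $\gamma\propto N^{-\beta}$ with $0<\beta<1/2$ would amplify the energy of some initial state by at least $\exp(\mathrm{const}\times N^{1-2\beta})$, even if all its frequencies were real.

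\end{document}
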